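\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\keywords{Massive Thirring model, Embedded eigenvalue, Jordan chain, B\"acklund transformation, Algebraic soliton}

\begin{document}

\title[Multiple embedded eigenvalues of MTM]{Multiple embedded eigenvalues and the point spectrum of the massive Thirring model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The algebraic double-soliton of the massive Thirring model has charge $8\pi$ and carries a double embedded eigenvalue in its Lax spectrum. We determine all point spectra, with their algebraic multiplicities, that occur for square integrable solutions of a given charge. An isolated eigenvalue $\zeta$ of multiplicity $m$ requires the charge $8m\arg\zeta$, and an embedded eigenvalue of multiplicity $m$ requires the charge $4\pi\lfloor m/2\rfloor$. The sum of these amounts cannot exceed the total charge, and it is strictly smaller if an embedded eigenvalue is present. Conversely, every finite or countable configuration with these properties occurs, and it is conserved in time. In particular, double and triple embedded eigenvalues exist exactly above the charge $4\pi$, and the largest multiplicity at the charge $4\pi N$ is $2N-1$. The proofs use a B\"acklund transformation at a point of the continuous spectrum, which exchanges two units of multiplicity for the charge $4\pi$.
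\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the massive Thirring model (MTM) in laboratory coordinates,
\begin{equation}\label{MTM}
\begin{split}
i(u_t+u_x)+v+|v|^2u&=0,\\
i(v_t-v_x)+u+|u|^2v&=0,
\end{split}
\end{equation}
for a pair $p=(u,v)$ of complex functions of $(x,t)\in\R^2$. The model goes back to \cite{Thirring} and its integrability to \cite{Mikhailov}. With the notation
\[
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
[w]:=\begin{pmatrix}0&\bar w\\ w&0\end{pmatrix},\quad w\in\C,
\]
system \eqref{MTM} is equivalent to the zero-curvature equation $L_t-A_x+LA-AL=0$ for the Lax pair
\begin{equation}\label{Lax}
\partial_x\psi=L(p,\zeta)\psi,\qquad \partial_t\psi=A(p,\zeta)\psi,\qquad \zeta\in\C\setminus\{0\},
\end{equation}
where
\begin{align*}
L&=\tfrac i4\left(|u|^2-|v|^2+\zeta^2-\zeta^{-2}\right)\sigma_3-\tfrac{i\zeta}{2}[v]+\tfrac{i}{2\zeta}[u],\\
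A&=\tfrac i4\left(-|u|^2-|v|^2+\zeta^2+\zeta^{-2}\right)\sigma_3-\tfrac{i\zeta}{2}[v]-\tfrac{i}{2\zeta}[u].
\end{align*}
By Candy's theorem \cite{Candy}, as stated in \cite[Theorem 1.1]{CPS}, initial data in $H^s(\R)$ with an integer $s\ge0$ give a unique global solution $p\in C(\R,H^s(\R))$. This solution depends continuously on the data and conserves the charge
\[
Q(p):=\int_\R\left(|u|^2+|v|^2\right)dx .
\]

The continuous spectrum of the first equation in \eqref{Lax} lies on $\R\cup i\R$. Eigenvalues off these axes are called isolated. They produce exponential solitons and are covered by the inverse scattering transform \cite{PS}. Potentials with $\mathcal O(|x|^{-1})$ tails can also have embedded eigenvalues on $i\R$. The basic example is the algebraic soliton, which has charge $4\pi$.

Klaus, Pelinovsky, and Rothos \cite{KPR} suggested that embedded eigenvalues can be multiple, and they related the multiplicity to the spatial decay. Li, Pelinovsky, and Tian \cite{LPT} confirmed this for multiplicity two. They computed an eigenvector and a generalized eigenvector for the algebraic double-soliton of \cite{HHP}, which has charge $8\pi$, by a singular limit from a double isolated eigenvalue. Zhao, He, Feng, and Pelinovsky \cite{ZHFP} then constructed rational solutions of every order $N$, associated with one embedded eigenvalue of multiplicity $N$. They showed that the charge is $4\pi N$ under an assumption on the real roots of a certain polynomial.

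These results concern explicit families. They do not say whether multiplicities are bounded for a general solution of finite charge, whether $4\pi N$ is the charge needed for multiplicity $N$, or which combinations of eigenvalues can coexist.

{\em The purpose of this work is to give a necessary and sufficient condition for a configuration of isolated and embedded eigenvalues, with prescribed algebraic multiplicities, to be the point spectrum of a solution with a prescribed charge.} The necessity holds for all potentials in $L^2(\R)$. It turns out that the least charge for an embedded eigenvalue of multiplicity $N$ is $4\pi\lfloor N/2\rfloor$, as an infimum which is not attained. This is at most half of $4\pi N$.

The part of the condition that involves isolated eigenvalues has a known counterpart. For the derivative NLS equation, the bound of the mass from below by the arguments of isolated eigenvalues follows from the trace formula, see \cite[Section 2]{BP}. Embedded eigenvalues do not appear in that formula. The expression $\lfloor N/2\rfloor$ is reminiscent of the bound $2\kappa+1$ on the length of Jordan chains of self-adjoint operators in a Pontryagin space of index $\kappa$ \cite{IKL}, although we do not use that theory.

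Our main tool is a B\"acklund transformation, written as a differential equation that is valid for $L^2$ potentials. Off the axes it coincides, up to a sign, with the transformation of Contreras, Pelinovsky, and Shimabukuro \cite{CPS}. On the imaginary axis it is related to the generalized Darboux transformations of \cite{GLL} and to the double commutation method \cite{Teschl}. We apply it to potentials of the von Neumann--Wigner type \cite{vNW}. For self-adjoint operators, such potentials are known to produce any countable set of embedded eigenvalues \cite{Naboko,Simon}. We borrow the piecewise form of the construction from \cite{LiuOng,KLY} and a change of variables from Harris and Lutz \cite{HL}. In the present problem we must also exclude all other eigenvalues, including those off the axes.

The plan of the paper is the following. Section \ref{sec-2} defines the multiplicities and states the main results. Section \ref{sec-3} develops the B\"acklund transformation. The necessity of our condition is proven in Section \ref{sec-4} and its sufficiency in Section \ref{sec-5}. Section \ref{sec-6} treats the time evolution. Appendix \ref{app-A} gives an explicit rational potential with a triple embedded eigenvalue and with charge arbitrarily close to $4\pi$.

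\section{Jordan chains for MTM and main results}\label{sec-2}

A \emph{potential} is a pair $p=(u,v)\in L^2(\R,\C^2)$. The prime denotes the derivative in $x$, and solutions of ordinary differential equations are locally absolutely continuous. Two facts about $\psi'=L(p,\zeta)\psi$ will be used throughout.
\begin{itemize}
\item Since $\operatorname{tr}L=0$, the determinant of two solutions is constant. Hence, on each half-line $\R_\pm$, there is at most one square integrable solution up to a scalar factor.
\item We have $|(\log|\psi|)'|\le C_\zeta(1+|u|+|v|)$. Hence every square integrable solution is bounded and tends to zero at infinity.
\end{itemize}

A \emph{Jordan chain} of length $k$ at $\zeta_0$ consists of functions $\psi_0\ne0,\psi_1,\dots,\psi_{k-1}$ in $L^2(\R,\C^2)$ such that
\begin{equation}\label{chain}
\psi_j'=\sum_{l=0}^j\frac1{l!}\,\partial_\zeta^lL(p,\zeta_0)\,\psi_{j-l},\qquad 0\le j<k .
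\end{equation}
Equivalently, the polynomial $\Psi=\sum_j\psi_j(\zeta-\zeta_0)^j$ solves $\Psi'=L\Psi$ modulo $(\zeta-\zeta_0)^k$. The \emph{multiplicity} $m_p(\zeta_0)\in\{0,1,\dots,\infty\}$ is the supremum of the lengths of the chains, and it is zero if $\zeta_0$ is not an eigenvalue. If $p$ is bounded, the chains lie in $H^1(\R,\C^2)$. For $k=2$ we recover the eigenvector and the generalized eigenvector of \cite{LPT}.

For real $\zeta$, the matrix $L$ is skew-Hermitian, so there are no real eigenvalues. The symmetries $L(-\zeta)=\sigma_3L(\zeta)\sigma_3$ and $L(\bar\zeta)=\sigma_2\overline{L(\zeta)}\sigma_2$, where $\sigma_2$ is the second Pauli matrix, preserve multiplicities. It is therefore enough to consider
\[
\Sigma:=\Sigma_0\cup i\R_+,\qquad \Sigma_0:=\{\zeta\neq 0:\ 0<\arg\zeta<\tfrac\pi2\},\qquad i\R_+:=\{i\rho:\ \rho>0\}.
\]

The next two lemmas compare the multiplicities of two potentials. A \emph{gauge} from $p$ to $\tilde p$ at $\zeta_0$ is a matrix function $G(x,\zeta)$ which is bounded on $\R\times U$ for some disc $U$ around $\zeta_0$, is analytic in $\zeta\in U$, has $\det G\not\equiv0$, and satisfies
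\begin{equation}\label{gauge}
G'=L(\tilde p,\zeta)G-GL(p,\zeta).
\end{equation}
Then $\det G$ does not depend on $x$, and the adjugate matrix of $G$ is a gauge from $\tilde p$ to $p$. The \emph{order} of the gauge is the order of the zero of $\det G$ at $\zeta_0$.

\begin{lemma}\label{lem-gauge}
If there is a gauge of order $r$ from $p$ to $\tilde p$ at $\zeta_0$, then
\[
m_p(\zeta_0)\le m_{\tilde p}(\zeta_0)+r,\qquad m_{\tilde p}(\zeta_0)\le m_p(\zeta_0)+r .
\]
\end{lemma}

\begin{proof}
Let $\mathcal R_p$ be the space of finite sums $\Psi=\sum_{j\ge1}\Psi_j(x)(\zeta-\zeta_0)^{-j}$ with $\Psi_j\in L^2$ for which $\Psi'-L\Psi$ has no pole at $\zeta_0$. Its elements with a pole of order $k$ correspond to chains of length $k$. The eigenspace has dimension at most one, so the elements with a pole of order at most $k$ form a space of dimension $\min(k,m_p(\zeta_0))$. Thus $\dim\mathcal R_p=m_p(\zeta_0)$.

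The Taylor coefficients of $G$ are bounded in $x$. Hence multiplication by $G$, followed by taking the principal part, maps $\mathcal R_p$ to $\mathcal R_{\tilde p}$. An element of the kernel is annihilated by $\det G$, so its pole has order at most $r$. The kernel therefore has dimension at most $r$, which gives the first inequality. The adjugate gives the second.
\end{proof}

We say that $p$ is \emph{$K$-regular} at $\zeta_0$ if, for each sign, \eqref{chain} has a solution $\psi_0^\pm\neq0,\psi_1^\pm,\dots,\psi_{K-1}^\pm$ on $\R$ whose members lie in $L^2(\R_\pm)$.

\begin{lemma}\label{lem-raise}
Let $p$ be $K$-regular at $\zeta_0$, and let $G$ be a gauge of order $r$ from $p$ to $\tilde p$ with $G(\cdot,\zeta_0)\psi_0^\pm\ne0$ for both signs. Then $\tilde p$ is $K$-regular at $\zeta_0$. If $m_p(\zeta_0)+r\le K$, then $m_{\tilde p}(\zeta_0)=m_p(\zeta_0)+r$.
\end{lemma}

\begin{proof}
Put $\Psi^\pm=\sum_j\psi_j^\pm(\zeta-\zeta_0)^j$. For $k\le K$, we claim that $m_p(\zeta_0)\ge k$ if and only if $\det(\Psi^+,\Psi^-)|_{x=0}$ vanishes to order at least $k$ at $\zeta_0$.

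By induction on $k$ and the uniqueness of $L^2(\R_\pm)$ solutions, any chain of length $k$ equals $c^\pm(\zeta)\Psi^\pm$ modulo $(\zeta-\zeta_0)^k$, where $c^\pm$ are scalar polynomials with $c^\pm(\zeta_0)\ne0$. This gives the vanishing. Conversely, the vanishing gives $\Psi^+=c(\zeta)\Psi^-$ modulo $(\zeta-\zeta_0)^k$ at $x=0$, hence for all $x$. Then $\Psi^+$ defines a chain of length $k$, and the claim follows.

Now $G\Psi^\pm$ define half-line chains for $\tilde p$, and $\det(G\Psi^+,G\Psi^-)=\det G\,\det(\Psi^+,\Psi^-)$. If $m_p(\zeta_0)+r\le K$, the claim gives $m_{\tilde p}(\zeta_0)\ge m_p(\zeta_0)+r$. Lemma \ref{lem-gauge} gives the equality.
\end{proof}

To a function $m:\Sigma\to\{0,1,\dots,\infty\}$ we assign the weight
\begin{equation}\label{weight}
\W(m):=8\sum_{\zeta\in\Sigma_0}m(\zeta)\arg\zeta+4\pi\sum_{\zeta\in i\R_+}\left\lfloor\frac{m(\zeta)}2\right\rfloor\in[0,\infty].
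\end{equation}
We denote by $\A$ the class of smooth potentials which are $\mathcal O(|x|^{-1})$ at infinity together with all their derivatives. Such potentials lie in $H^s(\R)$ for every $s$. The following theorem is the main result.

\begin{thm}\label{thm-main}
Let $m:\Sigma\to\{0,1,\dots,\infty\}$ and $Q\in[0,\infty)$. A potential $p\in L^2(\R,\C^2)$ with $Q(p)=Q$ and $m_p=m$ on $\Sigma$ exists if and only if the support of $m$ is at most countable and one of the following conditions holds:
\begin{itemize}
\item[(i)] $\W(m)<Q$;
\item[(ii)] $\W(m)=Q$ and $m$ vanishes on $i\R_+$.
\end{itemize}
If in addition the support of $m$ is finite, then $p$ can be chosen in $\A$.
\end{thm}

The second theorem shows that this is also a classification for solutions of the MTM.

\begin{thm}\label{thm-time}
Let $p\in C(\R,L^2(\R))$ be the global solution of \eqref{MTM} with initial data in $L^2(\R)$. Then $m_{p(t)}$ does not depend on $t$. If $p(0)\in H^3(\R)$, every Jordan chain at $t=0$ extends to a Jordan chain for all $t$ which also satisfies \eqref{chain} with $(\partial_x,L)$ replaced by $(\partial_t,A)$.
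\end{thm}

Taking $m$ supported at one point, we obtain the sharp threshold for each multiplicity.

\begin{cor}\label{cor}
Let $N\ge1$ and $\rho>0$. A solution of charge $Q$ for which $i\rho$ is an eigenvalue of multiplicity $N$ exists if and only if
\[
Q>4\pi\lfloor N/2\rfloor .
\]
In this case there is a smooth global solution with no other eigenvalues in $\Sigma$. The largest multiplicity of an embedded eigenvalue at charge $Q>0$ is $2\lceil Q/4\pi\rceil-1$.
\end{cor}

\begin{rem}
At the charge $8\pi$ of the double-soliton in \cite{LPT}, the largest multiplicity is three, and at any larger charge multiplicity five occurs. The multiplicity $N$ of the rational solutions in \cite{ZHFP} should be compared with the maximum $2N-1$ at the charge $4\pi N$.
\end{rem}

\begin{rem}
No $L^2$ potential has an eigenvalue of infinite multiplicity, and a potential of charge $Q>0$ has fewer than $Q/4\pi$ multiple eigenvalues on $i\R_+$. In contrast, any countable subset of $i\R_+$, even a dense one, is the exact set of eigenvalues in $\Sigma$ of a solution with arbitrarily small charge.
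\end{rem}

\section{B\"acklund transformation for isolated and embedded eigenvalues}\label{sec-3}

Fix $\zeta_0=\rho e^{i\gamma/2}\in\Sigma$, where $\rho>0$ and $\gamma\in(0,\pi]$. We look for a gauge of the form
\begin{equation}\label{D}
D(x,\zeta)=\frac\zeta\rho\,e^{i\theta\sigma_3}-\frac\rho\zeta\,e^{-i\theta\sigma_3}+i[\beta],\qquad \theta(x)\in\R,\quad\beta(x)\in\C .
\end{equation}

\subsection{Computations of the B\"acklund matrix}

We write $d=|u|^2-|v|^2$ and $\tilde d=|\tilde u|^2-|\tilde v|^2$.

\begin{lemma}\label{lem-D}
The matrix \eqref{D} satisfies \eqref{gauge} for all $\zeta\neq0$ if and only if
\begin{equation}\label{new}
\tilde u=e^{i\theta}\left(ue^{i\theta}+i\rho^{-1}\beta\right),\qquad
\tilde v=e^{-i\theta}\left(ve^{-i\theta}-i\rho\beta\right),
\end{equation}
and
\begin{equation}\label{ode}
\begin{split}
4\theta'&=|\tilde u|^2+|\tilde v|^2-|u|^2-|v|^2,\\
\beta'&=-\tfrac i4(\tilde d+d)\beta+\tfrac\rho2\left(\tilde ve^{-i\theta}-ve^{i\theta}\right)+\tfrac1{2\rho}\left(\tilde ue^{i\theta}-ue^{-i\theta}\right).
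\end{split}
\end{equation}
\end{lemma}

\begin{proof}
We compare powers of $\zeta$ in \eqref{gauge}, using
\begin{gather*}
e^{i\theta\sigma_3}[w]=[e^{-i\theta}w],\qquad [w]e^{i\theta\sigma_3}=[e^{i\theta}w],\\
i\sigma_3[w]=-i[w]\sigma_3=[-iw],\qquad [w][z]=\operatorname{diag}(\bar wz,w\bar z).
\end{gather*}
The terms with $\zeta^{\pm3}$ cancel. The terms with $\zeta^{\pm2}$ give \eqref{new}, and those with $\zeta^0$ give the equation for $\beta$. The terms with $\zeta^{\pm1}$ are diagonal matrices with complex conjugate entries, and they give
\begin{align*}
i\theta'&=\tfrac i4(\tilde d-d)+\tfrac\rho2e^{-i\theta}\left(\bar{\tilde v}\beta-v\bar\beta\right),\\
i\theta'&=-\tfrac i4(\tilde d-d)-\tfrac1{2\rho}e^{i\theta}\left(\bar{\tilde u}\beta-u\bar\beta\right).
\end{align*}
By \eqref{new}, the last terms equal $\frac i2(|\tilde v|^2-|v|^2)$ and $\frac i2(|\tilde u|^2-|u|^2)$, respectively. Hence both equations coincide with the equation for $\theta$ in \eqref{ode}.
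\end{proof}

After substitution of \eqref{new}, system \eqref{ode} is a closed system for $(\theta,\beta)$. Its right-hand side is smooth in $(\theta,\beta)$, with locally integrable coefficients. We call $(\theta,\beta)$ \emph{admissible} if
\begin{equation}\label{adm}
|\beta|^2=2\cos2\theta-2\cos\gamma,\qquad|\theta|\le\tfrac\gamma2,\qquad|\theta|<\tfrac\pi2 .
\end{equation}

\begin{lemma}\label{lem-global}
For admissible data at $x=0$, system \eqref{ode} has a unique global solution, which stays admissible. The pair $\tilde p$ is in $L^2$, the limits $\theta_\pm:=\theta(\pm\infty)$ exist and belong to $\{-\gamma/2,\gamma/2\}$, and
\begin{equation}\label{charge}
Q(\tilde p)=Q(p)+4(\theta_+-\theta_-).
\end{equation}
The matrix $D$ is a gauge of order zero at every point of $\Sigma\setminus\{\zeta_0\}$. At $\zeta_0$ its order is one if $\gamma<\pi$ and two if $\gamma=\pi$.
\end{lemma}

\begin{proof}
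The determinant $\det D=\zeta^2\rho^{-2}+\rho^2\zeta^{-2}-2\cos2\theta+|\beta|^2$ does not depend on $x$. Hence the equality in \eqref{adm} is preserved, $\beta$ is bounded, and the solution is global. Moreover,
\[
\det D=\zeta^2\rho^{-2}+\rho^2\zeta^{-2}-2\cos\gamma,
\]
which gives the orders. If $\gamma<\pi$, the inequality $\cos2\theta\ge\cos\gamma$ confines $\theta$ to $[-\gamma/2,\gamma/2]$. If $\gamma=\pi$, the points $(\theta,\beta)=(\pm\pi/2,0)$ are constant solutions, so they cannot be reached.

The first equation in \eqref{ode} now gives $\int_{-R}^R|\tilde p|^2dx\le Q(p)+4\gamma$ for every $R$. Thus $\tilde p\in L^2$ and $\theta'\in L^1$, and \eqref{charge} follows. By \eqref{new} we have $\beta\in L^2$, so \eqref{adm} forces $|\theta_\pm|=\gamma/2$.
\end{proof}

We call $p\mapsto\tilde p$ a \emph{B\"acklund transformation at $\zeta_0$}. By Lemmas \ref{lem-gauge} and \ref{lem-raise}, it preserves multiplicities and $K$-regularity at all other points of $\Sigma$. The adjugate of $D$ has the form \eqref{D} with $(-\theta,-\beta)$. Hence the inverse map $\tilde p\mapsto p$ is also a B\"acklund transformation at $\zeta_0$.

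For infinite products we need one estimate. Put $\eta=\zeta/\rho-\rho/\zeta$ and $\epsilon=\zeta/\rho+\rho/\zeta$, so that $D=\eta\cos\theta\,I+i\epsilon\sin\theta\,\sigma_3+i[\beta]$. For $\im\zeta>0$ we have $|\eta|\ge\im\eta\ge\max(2,|\epsilon|)\sin\arg\zeta$. Since $|\theta|\le\gamma/2$ and $|\beta|\le\gamma$, it follows that
\begin{equation}\label{near}
\|\eta^{-1}D(x,\zeta)-I\|\le\frac{2\gamma}{\sin\arg\zeta},\qquad x\in\R,\quad\im\zeta>0 .
\end{equation}

At the point $\zeta_0$ we have
\begin{equation}\label{D0}
D(x,\zeta_0)=i\begin{pmatrix}2\sin(\frac\gamma2+\theta)&\bar\beta\\ \beta&2\sin(\frac\gamma2-\theta)\end{pmatrix}
=4i\sin\tfrac\gamma2\,\cos\theta\;\Pi(x),
\end{equation}
where $\Pi(x)$ is an orthogonal projection of rank one. By \eqref{gauge}, its kernel is spanned by a solution $\phi=(\phi_1,\phi_2)^T$ of $\phi'=L(p,\zeta_0)\phi$. The equation $D(x,\zeta_0)\phi=0$ is equivalent to
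\begin{equation}\label{kernel}
\sin(\tfrac\gamma2+\theta)|\phi_1|^2=\sin(\tfrac\gamma2-\theta)|\phi_2|^2,\qquad
\beta=-4\sin\tfrac\gamma2\,\cos\theta\,\frac{\bar\phi_1\phi_2}{|\phi|^2}.
\end{equation}
Conversely, any pair $(\theta,\beta)$ with $|\theta|\le\gamma/2$ and $|\theta|<\pi/2$ which satisfies \eqref{kernel} for a vector $\phi\ne0$ is admissible.

\subsection{Transformation at a point off the axes}

Let $\gamma<\pi$. The first relation in \eqref{kernel} becomes
\begin{equation}\label{tan}
\tan\theta=\tan\tfrac\gamma2\;\frac{|\phi_2|^2-|\phi_1|^2}{|\phi|^2}.
\end{equation}
Thus every nonzero solution $\phi$ determines exactly one B\"acklund transformation.

\begin{prop}\label{prop-iso}
Let $\zeta_0\in\Sigma_0$, and let $\tilde p$ be determined by $\phi$.
\begin{itemize}
\item[(a)] If $\phi\in L^2(\R)$, then $Q(\tilde p)=Q(p)-4\gamma$ and $m_{\tilde p}(\zeta_0)\ge m_p(\zeta_0)-1$.
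\item[(b)] If $\phi\notin L^2(\R_+)$ and $\phi\notin L^2(\R_-)$, then $Q(\tilde p)=Q(p)+4\gamma$ and $m_{\tilde p}(\zeta_0)=m_p(\zeta_0)+1$. If $p\in\A$, then $\tilde p\in\A$.
\item[(c)] If $\phi\in L^2(\R_-)$ and $\phi\notin L^2(\R_+)$, then $Q(\tilde p)=Q(p)$ and $m_{\tilde p}(\zeta_0)=0$.
\end{itemize}
Case {\rm (b)} holds for all directions of $\phi(0)$ except at most two. If $m_p(\zeta_0)=0$, there is a solution as in {\rm (c)}.
\end{prop}

\begin{proof}
We first show that every potential is $K$-regular at $\zeta_0$ for all $K$. Write $L=\frac i4\Lambda\sigma_3+V$ with $\Lambda=\zeta^2-\zeta^{-2}$, and put $\kappa=\frac14\im\Lambda(\zeta_0)>0$. For $\zeta$ near $\zeta_0$, the constant system has a Green's function $\mathcal G$ with $\|\mathcal G(x)\|\le e^{-3\kappa|x|/4}$, and $\int_x^{x+1}\|V\|\to0$ as $|x|\to\infty$. For large $X$, the equation
\[
\psi(x)=e^{i\Lambda(x-X)/4}\begin{pmatrix}1\\0\end{pmatrix}+\int_X^\infty\mathcal G(x-y)V(y)\psi(y)\,dy
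\]
is therefore solved by contraction in the norm $\sup_{x\ge X}e^{\kappa x/2}|\psi(x)|$. The solution is analytic in $\zeta$, and its first component at $X$ equals one. Its Taylor coefficients give chains of any length on $\R_+$. The same argument applies on $\R_-$. This also proves the last two assertions of the proposition.

By \eqref{tan},
\[
(\log|\phi|)'=\kappa\,\frac{\tan\theta}{\tan(\gamma/2)}+\mathcal O(|u|+|v|),
\]
so $\log|\phi(x)|=(\kappa\operatorname{sgn}\theta_\pm+o(1))x$ as $x\to\pm\infty$. Hence
\begin{equation}\label{dich}
\phi\in L^2(\R_\pm)\quad\Longleftrightarrow\quad\theta_\pm=\mp\gamma/2 .
\end{equation}
The values of the charge follow from \eqref{charge}. The multiplicities in (a) and (b) follow from Lemmas \ref{lem-gauge} and \ref{lem-raise}. In case (c) we have $\theta_\pm=\gamma/2$. Applying \eqref{dich} to the inverse transformation, we find a solution for $\tilde p$ which is in $L^2(\R_+)$ but not in $L^2(\R_-)$. Hence $m_{\tilde p}(\zeta_0)=0$.

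Finally, let $p\in\A$ in case (b). As $x\to+\infty$, the ratio $y=\phi_1/\phi_2$ tends to zero and satisfies $y'=(2L_{11}-L_{21}y)y+L_{12}$. Here $\re(2L_{11}-L_{21}y)\to-2\kappa$ and $L_{12}=\mathcal O(x^{-1})$. Thus $y=\mathcal O(x^{-1})$, and $\beta=\mathcal O(x^{-1})$ by \eqref{kernel}. The ratio $\phi_2/\phi_1$ gives the same bound as $x\to-\infty$. The right-hand sides of \eqref{new} and \eqref{ode} are polynomials in $u,v,\beta,e^{i\theta}$ and their conjugates, and they vanish for $u=v=\beta=0$. Repeated differentiation gives $\tilde p\in\A$.
\end{proof}

\subsection{Transformation at a point of the continuous spectrum}

Let $\gamma=\pi$, so that $\zeta_0=i\rho$. With $w_\pm:=\rho v\pm\rho^{-1}u$ and $\mu:=\rho^2+\rho^{-2}\ge2$, we have
\begin{equation}\label{Li}
L(p,i\rho)=\tfrac i4\left(d+\rho^{-2}-\rho^2\right)\sigma_3+\tfrac12[w_+],\qquad
\sigma_3\partial_\zeta L(p,i\rho)=-\tfrac1{2\rho}\left(\mu I+[-iw_-]\right).
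\end{equation}
Since $L^*\sigma_3+\sigma_3L=0$ at $i\rho$, the product $\phi^*\sigma_3\psi$ of any two solutions is constant. Also,
\begin{equation}\label{log}
|(\log|\phi|^2)'|\le|w_+| .
\end{equation}
We call a nonzero solution \emph{null} if $|\phi_1|=|\phi_2|$. Every nonzero solution which is square integrable on a half-line is null. For a null solution we define
\begin{equation}\label{h}
h_\phi:=-\rho\,\phi^*\sigma_3\,\partial_\zeta L(p,i\rho)\,\phi=\mu|\phi_1|^2+\im\left(w_-\phi_1\bar\phi_2\right).
\end{equation}
The integrals of $|w_\pm|$ over $[x,x+1]$ tend to zero as $|x|\to\infty$. By \eqref{log}, this implies
\begin{equation}\label{pos}
\int_x^{x+1}h_\phi\,dy\ge\int_x^{x+1}|\phi_1|^2dy\qquad\text{for all large }|x| .
\end{equation}
If $\phi$ is an eigenvector, then $h_\phi\in L^1$. We call $\phi$ \emph{neutral} if $\int_\R h_\phi\,dx=0$.

If $m_p(i\rho)\ge2$, let $\phi,\chi$ be a chain. Then
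\begin{equation}\label{omega}
\left(-\rho\,\phi^*\sigma_3\chi\right)'=h_\phi .
\end{equation}
The function $\phi^*\sigma_3\chi$ is integrable, so its limits at $\pm\infty$ are zero. Hence \emph{the eigenvector of a multiple embedded eigenvalue is neutral}.

For $\gamma=\pi$, relations \eqref{kernel} say that $\phi$ is null and $\beta=-2z\cos\theta$, where $z=\phi_2/\phi_1$. They leave $\theta(0)$ free. The first equation in \eqref{ode} becomes
\[
(\tan\theta)'=\mu-\im(\bar w_-z)-\re(\bar w_+z)\tan\theta .
\]
Since $(|\phi_1|^2)'=|\phi_1|^2\re(\bar w_+z)$, this means $(|\phi_1|^2\tan\theta)'=h_\phi$. Thus a B\"acklund transformation at $i\rho$ is determined by a null solution $\phi$ and a real primitive $\omega$ of $h_\phi$, through
\begin{equation}\label{emb}
\tan\theta=\frac{\omega}{|\phi_1|^2},\qquad\beta=-2\cos\theta\,\frac{\phi_2}{\phi_1}.
\end{equation}

\begin{prop}\label{prop-emb}
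Let $\tilde p$ be determined by \eqref{new} and \eqref{emb}.
\begin{itemize}
\item[(a)] Let $\phi$ be a neutral eigenvector and $\omega=\int_{-\infty}^xh_\phi\,dy$. Then $Q(\tilde p)=Q(p)-4\pi$ and $m_{\tilde p}(i\rho)\ge m_p(i\rho)-2$. If $m_p(i\rho)\ge2$, the equation $\psi'=L(\tilde p,i\rho)\psi$ has an unbounded solution.
\item[(b)] Let $\phi$ be a null solution which lies in neither $L^2(\R_+)$ nor $L^2(\R_-)$, and let $\omega$ be any real primitive of $h_\phi$. Then $Q(\tilde p)=Q(p)+4\pi$. If $p$ is $K$-regular at $i\rho$ with $K\ge m_p(i\rho)+2$, then $\tilde p$ is $K$-regular at $i\rho$ and $m_{\tilde p}(i\rho)=m_p(i\rho)+2$. If $p\in\A$, then $\tilde p\in\A$.
\end{itemize}
A solution as in {\rm (b)} always exists.
\end{prop}

\begin{proof}
(a) We have $\omega=\int_{-\infty}^xh_\phi\,dy=-\int_x^\infty h_\phi\,dy$. By \eqref{pos}, $\omega>0$ near $-\infty$ and $\omega<0$ near $+\infty$. Hence $\theta_\pm=\mp\pi/2$, and \eqref{charge} gives the charge. Lemma \ref{lem-gauge} gives the multiplicity.

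If $m_p(i\rho)\ge2$, then $\omega=-\rho\,\phi^*\sigma_3\chi$ by \eqref{omega}, so $|\tan\theta|\le2\rho|\chi|/|\phi|$. Take a solution $\psi$ for $p$ with $\phi^*\sigma_3\psi=1$. The range of $\Pi$ in \eqref{D0} is spanned by $\sigma_3\phi$. Hence the solution $D\psi$ for $\tilde p$ satisfies
\[
|D\psi|=\frac{4\cos\theta}{|\phi|}\ge\frac4{|\phi|+2\rho|\chi|}.
\]
It is unbounded because $\phi,\chi\in L^2$.

(b) By \eqref{pos}, $\omega(n)\to\pm\infty$ as the integer $n$ tends to $\pm\infty$. Hence $\theta_\pm=\pm\pi/2$, which gives the charge. The kernel of $D(\cdot,i\rho)$ does not contain $\psi_0^\pm$, so Lemma \ref{lem-raise} applies with $r=2$.

Let $p\in\A$. For large $x$ we have $\omega(x/2)>0$, and on $[x/2,x]$ we have $h_\phi\ge|\phi_1|^2\ge c|\phi_1(x)|^2$ by \eqref{log}, with $c>0$ independent of $x$. Hence $\tan\theta\ge cx/2$ and $\beta=\mathcal O(x^{-1})$. The same argument applies as $x\to-\infty$. The derivatives are estimated as in Proposition \ref{prop-iso}.

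Finally, the null directions at $x=0$ form a circle, and at most two of them are excluded in (b).
\end{proof}

\section{Lower bound on the charge}\label{sec-4}

Here we prove the necessity part of Theorem \ref{thm-main}. Let $p$ be any potential.

\subsection{The inequality $\W(m_p)\le Q(p)$}

Choose finitely many points of $\Sigma$. At each chosen $\zeta\in\Sigma_0$, apply Proposition \ref{prop-iso}(a) any finite number of times not exceeding $m_p(\zeta)$. At each chosen $\zeta\in i\R_+$, apply Proposition \ref{prop-emb}(a) any finite number of times not exceeding $\lfloor m_p(\zeta)/2\rfloor$. Each step is possible, since the current multiplicity is at least one in the first case and at least two in the second, and since steps at other points do not change it.

Each step lowers the charge by $8\arg\zeta$ or by $4\pi$, respectively. The charge remains nonnegative, so $\W(m_p)\le Q(p)$. In particular, all multiplicities are finite, there are at most countably many eigenvalues in $\Sigma_0$, and there are finitely many multiple eigenvalues on $i\R_+$.

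\subsection{Countability of the embedded eigenvalues}

Suppose that $p$ has uncountably many eigenvalues $i\rho$, and choose a normalized eigenvector for each. The pairs $(\rho,\phi)$ form an uncountable subset of the separable space $\R\times L^2$. Hence one of them is a limit of others: $\rho_n\to\rho$, $\rho_n\neq\rho$, and $\phi^{(n)}\to\phi$ in $L^2$. Integrating the derivative of $\phi^*\sigma_3\phi^{(n)}$ over $\R$, we obtain
\[
\int_\R\phi^*\sigma_3\,\frac{L(p,i\rho_n)-L(p,i\rho)}{i(\rho_n-\rho)}\,\phi^{(n)}dx=0 .
\]
The difference quotient converges to $\partial_\zeta L(p,i\rho)$ in $L^\infty+L^2$, and $\phi\in L^2\cap L^\infty$. In the limit we find that $\phi$ is neutral.

Proposition \ref{prop-emb}(a) now lowers the charge by $4\pi$ and keeps all other eigenvalues. The new potential again has uncountably many embedded eigenvalues, so the step can be repeated indefinitely. This is impossible.

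\subsection{Strict inequality in the presence of an embedded eigenvalue}

Suppose that $m_p(i\rho)\ge1$ and $\W(m_p)=Q(p)$. Apply Proposition \ref{prop-emb}(a) exactly $\lfloor m_p(\zeta)/2\rfloor$ times at each multiple eigenvalue $\zeta\in i\R_+$, and denote the result by $p_0$.

The equation $\psi'=L(p_0,i\rho)\psi$ has an unbounded solution. If $m_p(i\rho)=1$, this is because the eigenvector tends to zero and the determinant of two solutions is constant. If $m_p(i\rho)\ge2$, an unbounded solution is produced by the last step at $i\rho$. It survives later steps, since their matrices at $i\rho$ are bounded and have bounded inverses.

List the eigenvalues of $p$ in $\Sigma_0$ as $\rho_je^{i\gamma_j/2}$, repeated according to multiplicity. By assumption, $Q(p_0)=4\sum_j\gamma_j$. Removing them in turn by Proposition \ref{prop-iso}(a), we obtain potentials $p_n$ with $Q(p_n)\to0$. If the list is finite, the sequence is eventually zero.

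Let $G_n(x)$ be the product of the first $n$ normalized matrices $\eta^{-1}D(x,i\rho)$. Each factor has a bounded inverse, and the $j$-th factor is within $2\gamma_j$ of $I$ by \eqref{near}. Since $\sum\gamma_j<\infty$, the matrices $G_n$ and $G_n^{-1}$ are bounded uniformly in $n$ and $x$. The fundamental matrices $\Phi_n$ for $L(p_n,i\rho)$ with $\Phi_n(0)=I$ satisfy
\[
\Phi_0(x)=G_n(x)^{-1}\Phi_n(x)G_n(0).
\]
By \eqref{log}, $\|\Phi_n(x)\|\le\exp\big(C\sqrt{|x|Q(p_n)}\big)$, which tends to one for each fixed $x$. Hence $\Phi_0$ is bounded on $\R$, a contradiction. This completes the proof of necessity.

\section{Potentials with a prescribed point spectrum}\label{sec-5}

Proposition \ref{prop-emb}(b) raises a multiplicity by two at the cost $4\pi$, provided that there are long chains on both half-lines. We therefore start from the following potentials.

\begin{prop}\label{prop-seed}
Let $q>0$ and $K\ge1$, and let $S_1\subset S\subset(0,\infty)$ with $S$ at most countable. There is a smooth potential $p$ with $Q(p)=q$ which is $K$-regular at every point of $iS$ and satisfies $m_p=1$ on $iS_1$ and $m_p=0$ on $\Sigma\setminus iS_1$. If $S$ is finite, then $p\in\A$.
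\end{prop}

\subsection{Computations of chains on a half-line}

\begin{lemma}\label{lem-half}
Let $p$ be a bounded potential, and let $\phi\neq0$ be a solution at $i\rho$ such that
\begin{equation}\label{decay}
|\phi(y)|\le C(x/y)^{2K}|\phi(x)|,\qquad1\le x\le y .
\end{equation}
Then $\psi_0=\phi$ extends to a chain of length $K$ in $L^2(\R_+)$. The analogous statement holds on $\R_-$.
\end{lemma}

\begin{proof}
The solution $\phi$ is null, so $\phi$ and $\sigma_3\phi$ are orthogonal. Writing $\psi=r\phi+s\,\sigma_3\phi/|\phi|^2$ and using \eqref{Li}, we transform the equation $\psi'=L\psi+f$ into
\[
s'=\phi^*\sigma_3f,\qquad r'=s\,\frac{\phi^*[w_+]\sigma_3\phi}{|\phi|^4}+\frac{\phi^*f}{|\phi|^2}.
\]
Suppose that $|f|\le Cx^l|\phi|$ for $x\ge1$, where $0\le l\le2K$. By \eqref{decay}, the choice $s=-\int_x^\infty\phi^*\sigma_3f\,dy$ gives $s=\mathcal O(x^{l+1}|\phi|^2)$. Then $r=\mathcal O(x^{l+2})$, and $|\psi|\le Cx^{l+2}|\phi|$.

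The $\zeta$-derivatives of $L$ are bounded in $x$. Solving \eqref{chain} by induction, we obtain $|\psi_j|\le Cx^{2j}|\phi|\le Cx^{2j-2K}$. This is square integrable at $+\infty$ for $j<K$.
\end{proof}

\subsection{Computations for a single bump}

Let $\rho>0$, $k=\rho^{-2}-\rho^2$, and $\mu=\rho^2+\rho^{-2}$. A \emph{bump tuned to $\rho$} on an interval is the potential
\begin{equation}\label{bump}
(u,v)=(\rho^{-1}b,\ \rho b),\qquad b=ae^{i\alpha},\qquad\alpha'=-\tfrac k2(1+a^2),
\end{equation}
where the amplitude $a\ge0$ is smooth and compactly supported inside the interval. The additive constant in $\alpha$ is called the \emph{phase} of the bump. The charge $\mu\int a^2dx$ does not depend on the phase.

\smallskip
\emph{The resonant point.} On the bump, $L(p,i\rho)=-\frac i2\alpha'\sigma_3+\frac\mu2[b]$ has the two solutions
\begin{equation}\label{res}
\exp\left(\pm\frac\mu2\int^xa\,dy\right)\begin{pmatrix}e^{-i\alpha/2}\\ \pm e^{i\alpha/2}\end{pmatrix}.
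\end{equation}
Suppose a null solution is given at one end of the interval. We can choose the phase so that it is proportional to either solution in \eqref{res}. Hence we can make its norm decrease monotonically towards the other end, with a total factor at most $\exp(-\int a\,dx)$. We then say that the bump \emph{damps} this solution.

\smallskip
\emph{The other points.} For $\zeta\ne\pm i\rho$, put
\[
c=\frac1{\zeta/\rho+\rho/\zeta},\qquad M=\frac{\rho^2\zeta^2-1}{\zeta^2+\rho^2},\qquad Y=c\,\sigma_3[b].
\]
Write $L=J+\Delta+P$, where
\[
J=\tfrac i4\Lambda\sigma_3,\quad \Lambda=\zeta^2-\zeta^{-2},\qquad\Delta=\tfrac i4ka^2\sigma_3,\qquad P=-\tfrac i2\left(\zeta\rho-\tfrac1{\zeta\rho}\right)[b].
\]
We have $b'=-\frac{ik}2b+e$ with $e=(a'-\frac{ik}2a^3)e^{i\alpha}$, and $c(\Lambda-k)=\zeta\rho-(\zeta\rho)^{-1}$. These identities give
\[
Y'=JY-YJ+P+c\,\sigma_3[e],\qquad PY=\tfrac i2Ma^2\sigma_3 .
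\]
If $\|Y\|=|c|a\le\frac12$, the substitution $\psi=(I+Y)\xi$ therefore leads to
\begin{equation}\label{normal}
\xi'=(\nu\sigma_3+R)\xi,\qquad\nu=\tfrac i4\left(\Lambda+ka^2+2Ma^2\right),
\end{equation}
where $R=(I+Y)^{-1}\left(\Delta Y-Y(\Delta+PY)-c\,\sigma_3[e]\right)$. In particular,
\begin{equation}\label{R}
\|R\|\le C\left(|a'|+a^3\right),
\end{equation}
where $C$ depends only on $\rho$ and on upper bounds for $|c|$ and $|M|$. We use \eqref{normal} in two regions.

\smallskip
(I) Let $0<\arg\zeta\le\pi/4$. Then $|c|\le1$ and $|M|\le\max(\rho^2,\rho^{-2})$. Hence, for $a\le\frac12$, the bound \eqref{R} holds with a constant $C_0(\rho)$ independent of $\zeta$. Both $\Lambda$ and $M$ have positive imaginary parts, so $\re\nu\le0$.

\smallskip
(II) Let $\zeta\in iZ$, where $Z$ is a compact subset of $(0,\infty)\setminus\{\rho\}$. Then $c$ and $M$ are bounded, and $\re\nu=0$. Fix once and for all a function $g\in C_c^\infty((1,2))$ with $g\ge0$ and $\int g\,dx=1$, and consider the amplitude
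\begin{equation}\label{amp}
a(x)=B\,2^{-n}g(2^{-n}|x|)\qquad\text{on }\ [2^n,2^{n+1}]\ \text{ or }\ [-2^{n+1},-2^n].
\end{equation}
For every $n\ge0$, every phase, and every nonzero solution $\psi$, we have
\begin{equation}\label{nonres}
\big|\log|\psi(y)|-\log|\psi(x)|\big|\le C_1(\rho,B,Z)\,2^{-n}\qquad\text{for all $x,y$ in the interval}.
\end{equation}
For large $n$, this follows from \eqref{normal}, because $\sup\|Y\|$ and $\int\|R\|dx$ are $\mathcal O(2^{-n})$. For the remaining finitely many $n$, it follows from \eqref{log}.

\subsection{Proof of Proposition \ref{prop-seed}}

Write $S=\{\rho_1,\rho_2,\dots\}$. The potential consists of a central bump and one train of bumps for each $\rho_j$, and it vanishes elsewhere.

\smallskip
\emph{Step 1: The amplitudes.} The central bump lies on $[-X,X]$ and is tuned to $\rho=1$. Its amplitude is $sX^{-1/2}g_0(x/X)$, where $0\le g_0\in C_c^\infty((-1,1))$ is fixed with $2\int g_0^2dx=1$, and $s\in[0,\sqrt q]$. Its charge is $s^2$. Fix $X\ge1$ so large that, for all such $s$,
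\[
a\le\tfrac12,\qquad C_0(1)\int\left(|a'|+a^3\right)dx\le\tfrac14 .
\]

The $j$-th train consists of bumps tuned to $\rho_j$, with the amplitudes \eqref{amp} on both half-lines, where
\[
B=B_j:=2^{j+1}K,\qquad n\ge N_j,\qquad n\equiv2^{j-1}\pmod{2^j}.
\]
Different trains occupy different dyadic intervals. If $S$ is infinite, choose $\delta_j\downarrow0$ such that the distances between $\rho_1,\dots,\rho_{j+1}$ exceed $2\delta_j$, and put
\[
Z_j:=\{r\in[j^{-1},j]:\ |r-\rho_l|\ge\delta_j\ \text{ for all }l\le j\},\qquad
\Gamma_j:=2\sum_{l\le j}C_1(\rho_l,B_l,Z_j).
\]
We choose $N_1<N_2<\dots$ with $2^{N_1}>X$, and so large that the following conditions hold.
\begin{enumerate}
\item On the $j$-th train, $|u|,|v|\le\frac12$, the charge is at most $2^{-j}q$, and
\[
C_0(\rho_j)\int\left(|a'|+a^3\right)dx\le2^{-j-1}.
\]
\item $2C_1(\rho_j,B_j,\{\rho_1,\dots,\rho_{j-1}\})\,2^{-N_j}\le2^{-j}$ for $j\ge2$.
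\item $2^{N_{j+1}}-X\ge je^{2\Gamma_j}$, if $S$ is infinite.
\end{enumerate}
None of these conditions involves $s$ or the phases. We now fix $s$ so that $Q(p)=q$. The potential is smooth, and it belongs to $\A$ if $S$ is finite.

\smallskip
\emph{Step 2: The phases.} Let $\phi^{j,\pm}$ be the null solutions at $i\rho_j$ with
\[
\phi^{j,+}(0)=(1,1)^T,\qquad
\phi^{j,-}(0)=\begin{cases}(1,1)^T,&\rho_j\in S_1,\\ (1,-1)^T,&\rho_j\notin S_1 .\end{cases}
\]
Fix any phase for the central bump. Moving outwards on each half-line $\R_\pm$, choose the phases one at a time so that every bump of the $j$-th train damps $\phi^{j,\pm}$.

By \eqref{nonres} and condition (2), all other trains together change $\log|\phi^{j,\pm}|$ by a bounded amount on any interval. Off the bumps, the norm is constant. Between $x$ and $y$, where $1\le x\le y$, there are at least $2^{-j}\log_2(y/x)-C_j$ complete bumps of the $j$-th train. Each contributes a factor at most $e^{-B_j}$. Hence $\phi^{j,+}$ satisfies \eqref{decay}, and $\phi^{j,-}$ satisfies its analogue on $\R_-$.

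By Lemma \ref{lem-half}, $p$ is $K$-regular at $i\rho_j$. This point is an eigenvalue exactly when $\phi^{j,+}$ and $\phi^{j,-}$ are proportional, that is, when $\rho_j\in S_1$.

\smallskip
\emph{Step 3: No other embedded eigenvalues.} Let $\psi\ne0$ be a solution at $i\rho$, where $\rho\notin S$. If $S$ is finite, \eqref{nonres} shows that $|\psi|$ is bounded away from zero, so $\psi\notin L^2$.

If $S$ is infinite, then $\rho\in Z_j$ for infinitely many $j$. Otherwise, for each large $j$, there is an index $l(j)\le j$ with $|\rho-\rho_{l(j)}|<\delta_j$. Then $|\rho_{l(j+1)}-\rho_{l(j)}|<2\delta_j$, so $l(j)$ is eventually constant and $\rho\in S$, which is false.

Only the first $j$ trains meet $[X,2^{N_{j+1}}]$. For $\rho\in Z_j$, we therefore have $|\psi(x)|\ge e^{-\Gamma_j}|\psi(X)|$ on this interval. Condition (3) gives $\|\psi\|_{L^2}^2\ge j|\psi(X)|^2$ for infinitely many $j$, so $\psi\notin L^2$.

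\smallskip
\emph{Step 4: Simplicity.} Since $|u|,|v|\le\frac12$, we have
\begin{equation}\label{small}
|rv-r^{-1}u|\le\tfrac12(r+r^{-1})\le\tfrac12(r^2+r^{-2}),\qquad r>0 .
\end{equation}
By \eqref{h}, $h_\phi>0$ for every null solution. Hence there are no neutral eigenvectors, and all embedded eigenvalues are simple.

\smallskip
\emph{Step 5: No eigenvalues in $\Sigma_0$.} Let $\psi$ be an eigenvector at $\zeta=re^{i\vartheta}\in\Sigma_0$. The definition of $L$ gives
\[
(\psi^*\sigma_3\psi)'=-\cos\vartheta\;\psi^*\left((r^2+r^{-2})\sin\vartheta\;I+[-i(rv-r^{-1}u)]\right)\psi .
\]
If $\vartheta\ge\pi/4$, the right-hand side is negative by \eqref{small}. This is impossible, since an integrable function on $\R$ cannot be strictly decreasing.

If $\vartheta\le\pi/4$, use \eqref{normal} on each bump, and set $Y=R=0$ and $\nu=\frac i4\Lambda$ off the bumps. By (I) and Step 1, we have $\re\nu\le0$ and $\int_\R\|R\|dx\le\frac34$. Since $\xi$ is bounded and tends to zero at $\pm\infty$,
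\[
\xi_1(x)=\int_{-\infty}^xe^{\int_y^x\nu}(R\xi)_1(y)\,dy,\qquad
\xi_2(x)=-\int_x^\infty e^{\int_x^y\nu}(R\xi)_2(y)\,dy .
\]
Thus $\|\xi\|_{L^\infty}\le\frac34\|\xi\|_{L^\infty}$, so $\psi=0$. This contradiction completes the proof. \qed

\subsection{Proof of sufficiency in Theorem \ref{thm-main}}

Since $\W(m)<\infty$, all values of $m$ are finite, and $m\ge2$ at only finitely many points of $i\R_+$.

\smallskip
\emph{Embedded eigenvalues.} In case (i), apply Proposition \ref{prop-seed} with
\[
q=Q-\W(m),\qquad S=\{\rho:\ m(i\rho)\ge1\},\qquad S_1=\{\rho:\ m(i\rho)\text{ is odd}\},
\]
and with $K\ge1$ at least as large as the maximum of $m$ on $i\R_+$. Then apply Proposition \ref{prop-emb}(b) exactly $\lfloor m(i\rho)/2\rfloor$ times at each $i\rho$, and denote the result by $p_0$. In case (ii), take $p_0=0$. In both cases, $m_{p_0}=m$ on $i\R_+$, $m_{p_0}=0$ on $\Sigma_0$, and
\[
Q(p_0)=Q-8\sum_{\zeta\in\Sigma_0}m(\zeta)\arg\zeta .
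\]

\emph{Finitely many isolated eigenvalues.} Apply Proposition \ref{prop-iso}(b) exactly $m(\zeta)$ times at each $\zeta\in\Sigma_0$. This gives the required potential. If the support of $m$ is finite, every step stays in $\A$.

\smallskip
\emph{Infinitely many isolated eigenvalues.} To make the process converge, we use the following claim.

\smallskip
\emph{Let $\zeta_0=\rho e^{i\gamma/2}\in\Sigma_0$, $m_p(\zeta_0)=0$, and $n\ge1$. Then $p$ is a weak $L^2$ limit of potentials which have charge $Q(p)+4n\gamma$, have multiplicity $n$ at $\zeta_0$, and are obtained from $p$ by $2n$ B\"acklund transformations at $\zeta_0$.}
\smallskip

To prove it, apply Proposition \ref{prop-iso}(c) $n$ times. The resulting potential $p^\flat$ has charge $Q(p)$, and $\zeta_0$ is not an eigenvalue for it. The $n$ inverse transformations take $p^\flat$ back to $p$, and each is specified by a direction $\phi(0)$. Perturb these directions one after another, by arbitrarily small amounts, so that each step falls under Proposition \ref{prop-iso}(b). The result has the stated charge and multiplicity.

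By Gronwall's inequality for \eqref{ode}, the output of a B\"acklund transformation depends continuously in $L^2_{\rm loc}$ on the input in $L^2_{\rm loc}$ and on the direction $\phi(0)$. Hence the result tends to $p$ in $L^2_{\rm loc}$ as the perturbations tend to zero. Its charge is fixed, so it also converges weakly in $L^2$. The claim is proven.

Let $\zeta_1,\zeta_2,\dots$ be the distinct points of the support of $m$ in $\Sigma_0$. Use the claim with $n=m(\zeta_j)$ to pass from $p_{j-1}$ to $p_j$ in such a way that $|\langle p_j-p_{j-1},p_l\rangle|\le2^{-j}$ for all $l<j$. For $j>l$, we obtain
\[
\|p_j-p_l\|_{L^2}^2=Q(p_j)-Q(p_l)-2\re\langle p_j-p_l,p_l\rangle\le Q(p_j)-Q(p_l)+2^{1-l}.
\]
Since $Q(p_j)\to Q$, the sequence converges in $L^2$ to a potential $p$ of charge $Q$.

Fix $\zeta_*\in\Sigma$ and a disc $U$ around it whose closure lies in the upper half-plane. Consider the products of the normalized matrices $\eta^{-1}D$ leading from $p_l$ to $p_j$. By \eqref{near} and $\sum_jm(\zeta_j)\arg\zeta_j<\infty$, they converge uniformly on $\R\times U$ as $j\to\infty$. For large $l$, the limit $G$ satisfies $\|G-I\|\le\frac12$.

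The integrated form of \eqref{gauge} passes to the limit, because $L(p_j,\zeta)\to L(p,\zeta)$ in $L^1_{\rm loc}$. Thus $G$ is a gauge of order zero from $p_l$ to $p$. By Lemma \ref{lem-gauge}, $m_p(\zeta_*)=m_{p_l}(\zeta_*)=m(\zeta_*)$ for all large $l$. The proof of Theorem \ref{thm-main} is complete.

\section{Time evolution of the Jordan chains}\label{sec-6}

Here we prove Theorem \ref{thm-time}. First let $p(0)\in H^3(\R)$, and define $T(x,t,\zeta)$ by
\[
\partial_tT=A(p,\zeta)T,\qquad T|_{t=0}=I .
\]
Then $\det T=1$. By the zero-curvature equation, the matrix $F=\partial_xT-L(p(t),\zeta)T+TL(p(0),\zeta)$ solves $\partial_tF=AF$ with $F|_{t=0}=0$. Hence $F=0$, which is \eqref{gauge}.

System \eqref{MTM} gives $|(\partial_t+\partial_x)|u|^2|\le2|u||v|$ and $|(\partial_t-\partial_x)|v|^2|\le2|u||v|$. Integration over the half-strips bounded by the segment $\{x\}\times[0,t]$ yields
\[
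\left|\int_0^t\left(|u(x,s)|^2+|v(x,s)|^2\right)ds\right|\le2(1+|t|)\,Q(p),\qquad x\in\R .
\]
By Gronwall's inequality, $T(\cdot,t,\cdot)$ is bounded on $\R\times U$ for each disc $U$ whose closure avoids zero. The bound depends only on $U$, $t$, and $Q(p)$. Thus $T$ is a gauge of order zero from $p(0)$ to $p(t)$, and Lemma \ref{lem-gauge} gives $m_{p(t)}=m_{p(0)}$. If $\Psi$ is the polynomial of a chain at $t=0$, the Taylor coefficients of $T\Psi$ give a chain which satisfies both equations.

Now let $p(0)\in L^2(\R)$, and approximate it by data in $H^3(\R)$. By \cite{Candy}, the corresponding solutions satisfy $p_n(t)\to p(t)$ in $L^2$. Let $\Phi_n^t$ be the fundamental matrix for $L(p_n(t),\zeta)$ normalized at $x=0$. Then
\[
T_n(x,t,\zeta)=\Phi_n^t(x,\zeta)\,T_n(0,t,\zeta)\,\Phi_n^0(x,\zeta)^{-1}.
\]
The fundamental matrices converge locally uniformly to those for $p(t)$ and $p(0)$. By Montel's theorem, a subsequence of $T_n(0,t,\cdot)$ converges locally uniformly in $U$. The limit of $T_n$ inherits the uniform bound and has determinant one. It is therefore a gauge of order zero from $p(0)$ to $p(t)$, and Lemma \ref{lem-gauge} completes the proof.

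\appendix

\section{A triple embedded eigenvalue near the algebraic soliton}\label{app-A}

For $R>0$, consider the potential
\[
u=v=a(x):=-\frac{6x}{x^2+R^2},\qquad Q(p)=\frac{36\pi}R .
\]
At $\zeta=i$ we have $L=[a]$ and $w_-=0$, and there are two null solutions
\[
\psi_0=(x^2+R^2)^{-3}\begin{pmatrix}1\\1\end{pmatrix},\qquad
\phi=(x^2+R^2)^{3}\begin{pmatrix}1\\-1\end{pmatrix}.
\]
The eigenvector $\psi_0$ has $h_{\psi_0}>0$, so $m_p(i)=1$. It satisfies \eqref{decay} with $K=3$ on both half-lines, so $p$ is $3$-regular at $i$.

We apply Proposition \ref{prop-emb}(b) to $\phi$ with $\omega(0)=0$. Formulas \eqref{new} and \eqref{emb} give the rational potential
\begin{equation}\label{example}
\tilde u=\frac{a(1+i\tau)+2i}{1-i\tau},\qquad\tilde v=\frac{a(1-i\tau)-2i}{1+i\tau},\qquad
\tau(x):=\frac2{(x^2+R^2)^6}\int_0^x(y^2+R^2)^6dy,
\end{equation}
for which
\[
m_{\tilde p}(i)=3,\qquad Q(\tilde p)=4\pi+\frac{36\pi}R .
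\]
By Theorem \ref{thm-time}, the solution of \eqref{MTM} with these initial data has a triple embedded eigenvalue for all times. For $R>9$, its charge is smaller than that of the algebraic double-soliton.

As $R\to\infty$, we have $a\to0$ and $\tau\to2x$ pointwise, and the charge tends to $4\pi$. Hence \eqref{example} converges in $L^2(\R)$ to the profile of the algebraic soliton,
\[
u=\frac{2i}{1-2ix},\qquad v=-\frac{2i}{1+2ix}.
\]
The limit has charge exactly $4\pi$, so its embedded eigenvalue is simple by Corollary \ref{cor}.

\end{document}
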